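# The Stochastic Shell Model: a proof of anomalous scaling at all orders and of multifractal tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the linear stochastic shell model of Takayasu, Taguchi and Katsuyama scales anomalously at every order $q\neq2$. This holds for all parameter values and for a general class of transfer laws. The tails of the velocity distribution obey the multifractal formula. For the original model we obtain $\zeta_4$ in closed form and show that $\zeta_q$ grows like $\log q$, with an explicit coefficient.

---

In developed turbulence the $q$-th moment of the velocity at wave number $k$ behaves as $k^{-\zeta_q}$. Kolmogorov's theory gives $\zeta_q=q/3$. Measured exponents bend away from this line, and the distributions become less Gaussian as $k$ grows. The multifractal picture ties these two facts together [1], and the She–Leveque formula [2] fits the measurements well. Deriving such behavior from an equation of motion has proved much harder than describing it.

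Most progress concerns linear dynamics. The exponents of a randomly advected scalar were computed perturbatively in [3]. For a shell model of that problem, $\zeta_4$ was obtained from a scaling ansatz [4]. A specially constructed shell model was solved in [5]. More recently, Mailybaev and Thalabard [6] expanded the exponents of a random shell model in the noise amplitude, assuming a hidden symmetry. Armstrong and Zahedi [7] proved intermittency for steady scalars in random flows with small Hurst exponent.

An especially simple cascade was proposed by Takayasu, Taguchi and Katsuyama [8]. They computed its second moment and simulated higher ones. They reported She–Leveque exponents, a $u^{-2}$ tail at high wave numbers, and a loss of scaling when the signs of the transfers are frozen. To our knowledge, no exponent beyond the second order has been derived for this model.

In this letter we establish its anomalous scaling with no small parameter and no ansatz. We also show that the limiting exponents and tails differ from those suggested by the simulations. The starting point is to view the model as a sum over directed paths with random signs. Medina, Kardar, Shapir and Wang [9] argued that pairs of such paths attract each other and bind. Our formula for $\zeta_4$ is an exact bound state of this kind.

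The model has wave numbers $k_j=b^j$ with $b>1$, and evolves by

$$u(j,t+1)=u(j,t)+\theta\,[R_j(t)u(j-1,t)-|R_{j+1}(t)|u(j,t)],\qquad 0<\theta<1. \tag{1}$$

At $j=0$ the gain term is replaced by a forcing $f(t)$, which is i.i.d., symmetric, bounded and not identically zero. Transport is one-way, so a cutoff at a high shell has no effect below it.

The $R_j(t)$ are i.i.d. and independent of $f$. We allow any symmetric law on $[-1,1]$ for which $|R|$ is not constant. In the *original model* [8], $R=\pm1$ with probability $p/2$ each and $R=0$ otherwise, with $0<p<1$.

Write $\theta R=\sigma A$, where $A=\theta|R|$ and $\sigma$ is an independent fair sign. Put

$$a=\langle(1-A)^2\rangle,\qquad \beta=\langle A^2\rangle,\qquad \rho=\beta/(1-a)<1 .$$

Below, $c$ and $C$ are positive constants that may depend on the model and, unless stated otherwise, on the order $q$. The symbol $\asymp$ means equality up to such constants.

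We first describe the steady state. The inflows $\phi_0=f$ and $\phi_j(t)=\theta R_j(t)u(j-1,t)$ satisfy

$$\phi_j(t)=\sum_{s<t}\theta R_j(t)\prod_{s<t'<t}\bigl(1-\theta|R_j(t')|\bigr)\,\phi_{j-1}(s).$$

The absolute values of the coefficients have mean sum one, so these series converge in mean. Any other solution approaches this one, since the difference obeys a triangular system with mean damping factor $1-\langle A\rangle$.

Each shell thus applies an independent random matrix. Transposing it and reversing time gives the operator

$$(Kv)(t)=\sum_{s<t}\sigma_sA_s\prod_{s<t'<t}(1-A_{t'})\,v(s).$$

Equivalently, $x=Kv$ solves

$$x(t+1)=(1-A_t)x(t)+\sigma_tA_tv(t). \tag{2}$$

The absolute row sums of $K$ are at most one, so $\|Kv\|_\infty\le\|v\|_\infty$.

Let $P_n=K_n\cdots K_1$ be a product of independent copies, which we call layers. Let $\delta_s$ be the unit sequence at site $s$, and set $v_n=P_n\delta_0$. Then

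$$\theta R_{j+1}(0)\,u(j,0)\overset{\rm law}{=}\sum_t v_{j+1}(t)f(-t), \tag{3}$$

and $R_{j+1}(0)$ is independent of $u(j,0)$. Define

$$M_n=\langle\|v_n\|_\infty^q\rangle,\qquad Y_n=\Bigl\langle\sum_t|v_n(t)|^q\Bigr\rangle,\qquad Z_n=\langle\|v_n\|_2^q\rangle .$$

The Hoeffding and Paley–Zygmund inequalities, applied to the average over $f$ in (3), give for every $q>0$

$$S_q(j)\equiv\langle|u(j,t)|^q\rangle\asymp Z_{j+1}. \tag{4}$$

Averaging over the signs gives

$$\langle v_n(t)^2\rangle=\rho^n\Pr(T_n=t), \tag{5}$$

where $T_n$ is a sum of $n$ independent variables with law $(1-a)a^{t-1}$, $t\ge1$. Hence $\zeta_2=-\log_b\rho$. In the original model $\rho=\theta/(2-\theta)$, and $\theta=2/(1+b^{2/3})$ gives $\zeta_2=2/3$, as found in [8].

We now turn to the other orders.

**Theorem 1.**

(i) For every $q>0$ the limit $\zeta_q=-\lim_j\ln S_q(j)/\ln k_j$ exists and does not depend on the forcing. It is concave, strictly increasing and unbounded in $q$, and $\zeta_q/q\to0$ as $q\to\infty$.

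(ii) $\zeta_q>q\zeta_2/2$ for $0<q<2$, and $\zeta_q<q\zeta_2/2$ for $q>2$.

(iii) For $q\ge2$ we have $S_q(j)\asymp k_j^{-\zeta_q}$, and $\zeta_q$ is strictly concave on $[2,\infty)$.

The proof uses three lemmas, in which $v\in\ell^2(\mathbb Z)$ is deterministic. Displaying the signs of the first layer, we can write

$$P_nv=\sum_s\sigma_sv(s)\,y_s . \tag{6}$$

The sequences $y_s$ are independent of these signs. Up to a sign, each has the law of a translate of $v_n$.

**Lemma 1.** Fix a site $s$ and an $\ell^r$ norm with $r\ge2$ (possibly $r=\infty$). Given all variables except the first-layer sign $\sigma_s$, the inequality $\|P_nv\|\ge|v(s)|\,\|y_s\|$ holds with probability at least $1/2$.

*Proof.* Apply $\|x+y\|+\|x-y\|\ge2\|y\|$ to (6). ∎

**Lemma 2.** Let $L=2/\langle A\rangle$ and $\|v\|_2=1$. With probability at least $\pi_n>0$, where $\pi_n$ does not depend on $v$,

$$\|P_nv\|_\infty\ge\frac{\|v\|_\infty}{4Ln}\qquad\text{and}\qquad \|P_nv\|_2^2\le 8Ln .$$

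*Proof.* Translate so that $|v(0)|=\|v\|_\infty$. Let $\bar P_n$ be $P_n$ with all signs positive. The mean of $\bar P_n\delta_0$ is a probability distribution on the positive integers, with expectation $n/\langle A\rangle$.

So $U=\sum_{t\le Ln}\bar P_n\delta_0(t)$ has mean at least $1/2$, while $U\le Ln$. Hence $\Pr(U\ge1/4)\ge1/(4Ln)$, and

$$\Pr\Bigl(\max_{t\le Ln}\bar P_n\delta_0(t)\ge\frac1{4Ln}\Bigr)\ge\frac1{4Ln}. \tag{7}$$

Whatever the signs, $(P_nv)^2\le\bar P_n(v^2)$ pointwise. The sum of the right side over $t$ has mean one, so it exceeds $8Ln$ with probability at most $1/(8Ln)$. With probability at least $1/(8Ln)$, therefore, the $A$'s satisfy both the event in (7) and the desired $\ell^2$ bound.

Now require all signs at sites $0\le t\le Ln$ of the $n$ layers to be positive, except $\sigma_0$ in the first layer. Then $|y_0|=\bar P_n\delta_0$ on $[1,Ln]$, and Lemma 1 finishes the proof. ∎

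The next lemma shows that one layer produces fluctuations in proportion to how concentrated $v$ is.

**Lemma 3.** Let $\|v\|_2=1$ and $X=\|Kv\|_2^2/\rho$. Then

$$\langle X^\tau\rangle\le1-c\|v\|_4^4\quad(0<\tau<1),\qquad \langle X^\tau\rangle\le1+C\|v\|_4^4\quad(\tau>1),$$

with constants depending on $\tau$ but not on $v$.

*Proof.* Let $x=Kv$. By (2), the variables

$$d_t=x(t+1)^2-ax(t)^2-\beta v(t)^2$$

are martingale differences, with $\sum_td_t=\beta(X-1)$ and $|d_t|\le x(t)^2+v(t)^2$. In particular $\langle X\rangle=1$. Given the past, $d_t$ has variance

$$\operatorname{Var}\bigl[(1-A)^2x^2+A^2v^2\bigr]+4\langle A^2(1-A)^2\rangle x^2v^2 ,$$

where $x=x(t)$ and $v=v(t)$. This is a quadratic form in $(x^2,v^2)$. It is positive on the two axes because $A$ is not constant, and inside the quadrant because of the last term. It is therefore at least $cv^4$, and

$$\langle(X-1)^2\rangle\ge c\|v\|_4^4 .$$

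For $r\ge2$, Minkowski's inequality gives $\|x(t)\|_{L^{2r}}\le\sum_{s<t}\eta^{t-s-1}|v(s)|$, where $\eta=\|1-A\|_{L^{2r}}<1$. Young's inequality then gives $\sum_t\|d_t\|_{L^r}^2\le C\|v\|_4^4$. We use Burkholder's inequality in the form $\|\sum d_t\|_{L^r}^2\le C_r\sum\|d_t\|_{L^r}^2$. Since $\|v\|_4\le1$, it yields

$$\langle|X-1|^r\rangle\le C_r\|v\|_4^4 .$$

Put $g(X)=X^\tau-1-\tau(X-1)$, so that $\langle g\rangle=\langle X^\tau\rangle-1$. For $\tau>1$ we have $g\le C(|X-1|^2+|X-1|^{\tau+2})$, which proves the second claim. For $\tau<1$ we have $-g\ge c(X-1)^2/(1+|X-1|)$. By the Cauchy–Schwarz inequality,

$$-\langle g\rangle\ge \frac{c\,\langle(X-1)^2\rangle^2}{\langle(X-1)^2+|X-1|^3\rangle}\ge c'\|v\|_4^4 .\qquad∎$$

*Proof of Theorem 1(i).* Lemma 1, applied at a maximum of $|v_n|$, gives $M_{n+m}\ge\frac12M_nM_m$. Hence $\Lambda(q)=\lim n^{-1}\ln M_n$ exists, is finite, convex and nonincreasing, and

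$$(M_1/2)^n\le M_n\le2e^{n\Lambda(q)}. \tag{8}$$

By (5) and $|v_n|\le1$, we have $\langle|v_n(t)|^q\rangle\le(C^ne^{-ct})^{\min(1,q/2)}$. Take $L'$ large and sum over $t>L'n$, using the triangle inequality or, for $q<1$, subadditivity of the $q$-th power. By (8), these sites contribute at most $CM_n$ to $Y_n$ and to $Z_n$. Thus

$$M_n\le Y_n\le CnM_n,\qquad M_n\le Z_n\le Cn^{q/2}M_n. \tag{9}$$

By (4), $\zeta_q=-\Lambda(q)/\ln b$ exists.

Lemma 2 and (8) give $\liminf_{q\to\infty}\Lambda(q)/q\ge-n^{-1}\ln(4Ln)$ for every $n$. So $\Lambda(q)/q\to0$.

Next let $q$ be an even integer and $\mathbf 1$ the constant sequence. Put $\Xi=(K\mathbf 1)(0)$, and consider the stationary sequences $w_n=P_n\mathbf 1$. Expand $\langle(Kw_n)(0)^q\rangle$ and average over the signs of $K$. Only even powers of the $w_n(s)$ survive, with nonnegative coefficients. Hölder's inequality then gives

$$\langle w_{n+1}(0)^q\rangle\le\langle\Xi^q\rangle\,\langle w_n(0)^q\rangle .$$

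Expanding (6) in the same way gives $\langle w_n(0)^q\rangle\ge Y_n$. Therefore

$$\Lambda(q)\le\ln\langle\Xi^q\rangle\qquad(q=2,4,\dots). \tag{10}$$

Almost surely both signs occur among the nonzero terms of $\Xi$, so $|\Xi|<1$. Hence $\Lambda(q)\to-\infty$. Being convex, $\Lambda$ is strictly decreasing. ∎

*Proof of Theorem 1(ii).* We adapt the fractional moment argument for positive directed polymers [10, 11]. Lemma 3 allows the squared norm to play the role of the partition function.

Let $q=2\tau<2$. Averaging over the signs in (6) gives

$$\langle|P_mv(t)|^q\rangle\le\Bigl\langle\Bigl(\sum_sv(s)^2y_s(t)^2\Bigr)^{\tau}\Bigr\rangle\le\sum_s|v(s)|^q\langle|y_s(t)|^q\rangle .$$

So $Y_{n+m}\le Y_nY_m$. Together with (9), this gives

$$e^{n\Lambda(q)}\le Y_n\le CnZ_n. \tag{11}$$

Put $W_i=\|v_i\|_2^2/\rho^i$, and let $\mu_i=v_i^2/\|v_i\|_2^2$ when $v_i\ne0$. For $i\le n$, let $J_i$ be the set of sites within $n^{2/3}$ of $\langle T_i\rangle$. By (5) and Bernstein's inequality,

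$$\langle W_i\,\mu_i(J_i^c)\rangle=\Pr(T_i\notin J_i)\le2e^{-cn^{1/3}} .$$

If $\mu_i(J_i)\ge1/2$, then $\sum_t\mu_i(t)^2\ge cn^{-2/3}$. Otherwise $W_i\le2W_i\mu_i(J_i^c)$, so by Jensen's inequality this case contributes at most $Ce^{-cn^{1/3}}$ to $\langle W_i^\tau\rangle$. Lemma 3 therefore gives

$$\langle W_{i+1}^\tau\rangle\le\langle W_i^\tau\rangle-cn^{-2/3}\bigl(\langle W_i^\tau\rangle-Ce^{-cn^{1/3}}\bigr).$$

After $n$ steps, $Z_n\le C\rho^{nq/2}e^{-c'n^{1/3}}$. Taking $n$ large in (11) shows that $\Lambda(q)<\frac q2\ln\rho$.

For $q>2$, convexity and $\Lambda(2)=\ln\rho$ give

$$\Lambda(q)\ge(q-1)\ln\rho-(q-2)\Lambda(1)>\tfrac q2\ln\rho .\qquad∎$$

*Proof of Theorem 1(iii).* The power law at $q=2$ follows from (4) and (5). Let $q>2$ and $\Lambda=\Lambda(q)$.

Kahane's inequality states that $\langle\|\sum\sigma_sx_s\|_2^q\rangle\le C(\sum\|x_s\|_2^2)^{q/2}$ for fixed $x_s\in\ell^2$. Apply it to (6), followed by Minkowski's inequality in $L^{q/2}$. With Lemma 1 for the lower bound, we get

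$$\tfrac12\|v\|_\infty^qZ_n\le\langle\|P_nv\|_2^q\rangle\le C\|v\|_2^qZ_n. \tag{12}$$

So $Z_{n+m}\le CZ_nZ_m$, and hence $Z_n\ge ce^{n\Lambda}$.

For the reverse bound we use the principle that excess growth forces localization, which appears for positive polymers in [12]. Call $v\ne0$ *peaked* if $\|v\|_\infty\ge\varepsilon\|v\|_2$. A unit vector that is not peaked has $\|v\|_4^4\le\varepsilon^2$. By part (ii), we can choose $\varepsilon$ so small that

$$\lambda_0=\rho^{q/2}(1+C\varepsilon^2)<e^{\Lambda},$$

where $C$ is the constant of Lemma 3. That lemma then gives

$$Z_{n+1}\le\lambda_0Z_n+CQ_n,\qquad Q_n=\langle\|v_n\|_2^q\,;\ v_n\text{ peaked}\rangle. \tag{13}$$

By (8), $Q_n\le\varepsilon^{-q}M_n\le Ce^{n\Lambda}$. So $Z_n\asymp e^{n\Lambda}$, which is the claimed power law. Moreover,

$$\sum_ne^{-n\Lambda}Q_n=\infty, \tag{14}$$

since otherwise (13) would make $e^{-n\Lambda}Z_n$ summable.

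Suppose now that strict convexity fails. Then there are $2<q_1<q_2$, with midpoint $q$, such that $\Lambda=(\Lambda_1+\Lambda_2)/2$, where $\Lambda_i=\Lambda(q_i)$. Define

$$\Phi_i(v)=\liminf_{n\to\infty}e^{-n\Lambda_i}\langle\|P_nv\|_2^{q_i}\rangle,\qquad \Phi=\sqrt{\Phi_1\Phi_2}.$$

By (12) and the power law,

$$c\|v\|_\infty^{q_i}\le\Phi_i(v)\le C\|v\|_2^{q_i}.$$

For $v\ne0$ put $H_i=e^{-m\Lambda_i}\Phi_i(P_mv)/\Phi_i(v)$. Fatou's lemma gives $\langle H_i\rangle\le1$, so

$$e^{-m\Lambda}\frac{\langle\Phi(P_mv)\rangle}{\Phi(v)}=\langle\sqrt{H_1H_2}\rangle\le1-\tfrac12\bigl\langle(\sqrt{H_2}-\sqrt{H_1})^2\bigr\rangle .$$

Let $v$ be a peaked unit vector. On the event of Lemma 2,

$$H_2\ge c\,m^{-q_2}e^{-m\Lambda_2},\qquad H_1\le C\,m^{q_1/2}e^{-m\Lambda_1}.$$

Since $\Lambda_2<\Lambda_1<0$, we can fix $m$, independently of $v$, so that $\sqrt{H_2}-\sqrt{H_1}\ge1$ on this event. By homogeneity, every $v$ then satisfies

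$$e^{-m\Lambda}\langle\Phi(P_mv)\rangle\le\Phi(v)-c\,\|v\|_2^q\,\mathbb 1\{v\text{ peaked}\}.$$

Take $v=v_n$ and average. The nonnegative numbers $G_n=e^{-n\Lambda}\langle\Phi(v_n)\rangle$ obey $G_{n+m}\le G_n-ce^{-n\Lambda}Q_n$. Summing over $n$ contradicts (14). ∎

For the original model we can be quantitative. We begin with the flatness.

**Theorem 2.** In the original model put $\omega=(1-\theta)^2$, so that $a=1-p(1-\omega)$. The equation

$$\frac{a(1-z)^2}{(1+a)z-a}=\frac{2\omega(3z-1)}{1+\omega}, \tag{15}$$

which reduces to a quadratic, has exactly one root in $\bigl(\frac a{1+a},1\bigr)$. With this root,

$$\zeta_4=2\zeta_2-\log_bF,\qquad F=\frac{1-\omega+6\omega z}{1+\omega}>1 .$$

*Proof.* On this interval the left side of (15) decreases from $\infty$ to $0$. The right side equals $F-1$, increases, and is positive at $z=1$. So the root is unique and $F>1$.

Let $v$ be random and independent of $K$, and put $x=Kv$. Define $\Gamma(r)=\sum_t\langle v(t)^2v(t+r)^2\rangle$, and define $\Gamma'$ from $x$ in the same way. Given $v$, the mean of $x(t)^2$ is

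$$\psi(t)=\beta\sum_{s<t}a^{t-s-1}v(s)^2 .$$

By (2), the conditional covariance of $x(t)^2$ and $x(t+r)^2$ for $r\geq0$ is $a^r$ times the conditional variance of $x(t)^2$. Hence

$$\Gamma'(r)=\frac{\beta^2}{1-a^2}\sum_sa^{|s|}\Gamma(r-s)+\Delta\,a^{|r|},$$

with $\Delta$ independent of $r$.

Suppose $\Gamma(r)=\xi^{|r|}$ with $a<\xi<1$. Summing the geometric series gives

$$\Gamma'(r)=\lambda\xi^{|r|}+\Delta'a^{|r|},\qquad \lambda=\frac{\beta^2\xi}{(\xi-a)(1-a\xi)},$$

for some constant $\Delta'$. Thus $\Gamma'=\lambda\Gamma$ exactly when $\Gamma'(0)=\lambda$.

Put $z=(1-a)\xi/(1-a\xi)$, which ranges over the stated interval. Substitution shows that $\lambda/\rho^2-1$ is the left side of (15), and that $\sum_t\langle\psi(t)v(t)^2\rangle=\rho z$. Raise (2) to the fourth power, average, and sum over $t$:

$$\bigl(1-\langle(1-A)^4\rangle\bigr)\Gamma'(0)=6\langle A^2(1-A)^2\rangle\rho z+\langle A^4\rangle .$$

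Here

$$1-\langle(1-A)^4\rangle=(1-a)(1+\omega),\qquad \langle A^2(1-A)^2\rangle=\omega\rho(1-a),\qquad \langle A^4\rangle=\rho^2(1-a)(1-\omega).$$

So $\Gamma'(0)=\rho^2F$, and the condition $\Gamma'(0)=\lambda$ is (15).

For the corresponding $\xi$, take $v(t)=(1-\xi^2)^{1/4}\xi^{t/2}$ for $t\ge0$, and $v(t)=0$ otherwise. This sequence has $\Gamma(r)=\xi^{|r|}$, so $\langle\|P_nv\|_4^4\rangle=\lambda^n$ for all $n$. Lemma 1 and Minkowski's inequality give, at $q=4$,

$$\tfrac12\|v\|_\infty^4Y_n\le\lambda^n\le\|v\|_1^4Y_n .$$

Hence $\Lambda(4)=\ln(\rho^2F)$. ∎

Take $p=1/2$ and $\zeta_2=2/3$, as in [8]. The formula gives $\zeta_4\approx1.18$ for $b=16$ and $\zeta_4\approx1.21$ for $b=64$, whereas the She–Leveque value is $1.28$.

The exponent also depends on $p$, which was considered irrelevant in [8]. Indeed, the left side of (15) increases with $a$, so $F$ is strictly decreasing in $p$. As $b\to\infty$ with $\zeta_2=2/3$, we have $z\to3/5$ and $F\to9/5$. The anomaly then vanishes, but only as $1/\ln b$.

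At high orders the disagreement is qualitative. The She–Leveque exponents grow like $q/9$, while those of the model grow logarithmically.

**Theorem 3.** In the original model let $\alpha=\ln2/|\ln(1-\theta)|$. For $q\ge4$,

$$\alpha\ln q-C\;\le\;\zeta_q\ln b\;\le\;\alpha\ln q+C\sqrt{\ln q\,\ln\ln q},$$

where $C$ depends only on $\theta$ and $p$.

The mechanism is simple. Passing on all but a fraction $1/q$ of an amplitude takes about $\ln q/|\ln(1-\theta)|$ transfers, and their signs must agree.

*Proof.* Constants in this proof do not depend on $q$. Here $\Xi$ has the law of $\theta\sum_{i\ge0}(1-\theta)^i\sigma_i$. The first sign that differs from $\sigma_0$ has index $i$ with probability $2^{-i}$, and then $|\Xi|\le1-2\theta(1-\theta)^i$. So for even $q$,

$$\langle\Xi^q\rangle\le\sum_{i\ge1}2^{-i}e^{-2\theta q(1-\theta)^i}\le Cq^{-\alpha}.$$

To see the last step, split the sum where $q(1-\theta)^i\approx1$. The terms there are of order $q^{-\alpha}$, and they decay at least geometrically on both sides. The lower bound follows from (10) and the monotonicity of $\zeta_q$.

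For the upper bound we construct a pulse that travels with almost no loss. Divide $\mathbb Z$ into blocks $D_i=[i\ell,(i+1)\ell)$. Let $\nu$ be a mode of the binomial law with parameters $\ell,p$. It has probability at least $1/(\ell+1)$, and $|\nu-p\ell|\le1$. Take $\ell$ so large that $\gamma=2(1-\theta)^\nu\le1/2$, and let $N\ge2$.

By translation invariance we may start from $\delta_{-1}$. Impose the following conditions:

- In layer 1, $R(-1)=1$, and $R=0$ on $D_0,\dots,D_N$.
- In layer $n+1$, for $n\ge1$, each of the blocks $D_{2n-2},\dots,D_{2n-2+N}$ contains exactly $\nu$ nonzero values of $R$, all equal to $+1$. The next two blocks contain none.

Let $\bar v_n$ be the average of $v_n$ over all unprescribed signs. Since $v_n$ is linear in the signs of each layer, $\bar v_n$ obeys (2) with those signs replaced by zero. In particular $\bar v_n\ge0$. We claim that

$$\bar v_n\ge\theta(1-\gamma^{N-1})^{n-1}(1-\gamma^i)\quad\text{on }D_{2n-2+i},\qquad 0\le i\le N. \tag{16}$$

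This holds for $n=1$, because $\bar v_1=\theta$ on these blocks.

For the induction step, shift and rescale so that the input satisfies $v\ge1-\gamma^i$ on $D_i$. Let $x\ge0$ be the output. Across block $i\le N$, equation (2) gives

$$1-x((i+1)\ell)\le\tfrac\gamma2\bigl(1-x(i\ell)\bigr)+\gamma^i .$$

Hence $1-x(i\ell)\le2\gamma^{i-1}$ for $0\le i\le N+1$. Inside $D_i$, the value of $x$ is a convex combination of $x(i\ell)$ and values of $v$ on $D_i$. So $x\ge1-\gamma^{i-2}$ on $D_i$ for $2\le i\le N$. On $D_{N+1}\cup D_{N+2}$ the output is constant and at least $1-\gamma^{N-1}$. This proves (16) for $n+1$.

The condition on each layer after the first has probability at least $[2^\nu(\ell+1)]^{-(N+1)}(1-p)^{2\ell}$. By Jensen's inequality and (16),

$$\Lambda(q)\ge q\ln(1-\gamma^{N-1})-(N+1)\bigl[\nu\ln2+\ln(\ell+1)\bigr]+2\ell\ln(1-p).$$

For large $q$ choose

$$\ell=\bigl\lceil\sqrt{\ln q\,\ln\ln q}\,\bigr\rceil,\qquad N=1+\bigl\lceil\ln q/|\ln\gamma|\bigr\rceil .$$

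Then $\gamma^{N-1}\le1/q$, so the first term is bounded. Also

$$(N+1)\nu\ln2=\alpha\ln q+O(\ell+\ell^{-1}\ln q),$$

and the remaining terms are $O(\ell)$. ∎

We next consider the distribution of $u$ at high wave numbers, again for a general transfer law.

**Theorem 4.** For every $h>0$,

$$\Pr\bigl(|u(j,t)|\ge k_j^{-h}\bigr)=k_j^{-I(h)+o(1)},\qquad I(h)=\sup_{q>0}(\zeta_q-qh).$$

*Proof.* By Theorem 1(i), $I$ is finite and convex, hence continuous. The upper bound on the probability is Markov's inequality.

For the lower bound, choose $f_0>0$ with $\Pr(|f|\ge f_0)>0$. Consider the term of (3) in which $|v_{j+1}|$ is largest. Flipping the sign of $f$ in that term, as in Lemma 1, gives

$$\Pr(|u(j,t)|\ge y)\ge c\Pr(\|v_{j+1}\|_\infty\ge y/f_0).$$

Repeated use of Lemma 1 gives

$$\Pr(\|v_{mn}\|_\infty\ge y)\ge2^{-m}\Pr(V_1\cdots V_m\ge y),$$

where the $V_i$ are independent copies of $\|v_n\|_\infty$.

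Cramér's theorem [13] states that, for i.i.d. real $X_i$,

$$\lim_m\frac1m\ln\Pr\Bigl(\sum_{i\le m}X_i\ge my\Bigr)=\inf_{q\ge0}\bigl(\ln\langle e^{qX_1}\rangle-qy\bigr).$$

Apply it to $\ln V_i$ conditioned on $V_i>0$, and restore the factor $\Pr(V_1>0)^m$. Since $\|v_j\|_\infty$ is nonincreasing in $j$, we may round $j+1$ up to a multiple of $n$. For $0<h'<h$ this yields

$$\limsup_j\frac{-\ln\Pr(|u(j,t)|\ge k_j^{-h})}{\ln k_j}\le\frac{\log_b2}n+\sup_{q>0}\bigl(\zeta^{(n)}_q-qh'\bigr),$$

where $\zeta_q^{(n)}=-n^{-1}\log_bM_n$.

These concave, nondecreasing functions of $q$ converge to $\zeta_q$, uniformly on compact subsets of $(0,\infty)$. By concavity and $\zeta_q/q\to0$, the supremum may be restricted to a fixed bounded range of $q$ when $n$ is large. By monotonicity, discarding $q<\eta$ changes it by at most $\eta h'$. Its upper limit as $n\to\infty$ is therefore at most $I(h')$. Finally let $h'\uparrow h$. ∎

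This is the multifractal formula [1] for the tails. On a logarithmic plot, the tail probability has slope $-q$ at the amplitudes that dominate the $q$-th moment. A density $u^{-2}$, as reported in [8], is thus the tangent belonging to $q=1$. It cannot describe the whole tail, because $I(h)\to\infty$ as $h\to0$ and so the slope is unbounded. In the original model, Theorem 3 gives $I(h)\sim\alpha\log_b(1/h)$ in this limit.

The role assigned to the signs in [8] is correct. If $R$ is replaced by $|R|$ in (1), then (4) still holds, with $v_n=\bar P_n\delta_0$. Estimate (7) gives $S_q(j)\ge c\,j^{-q-1}$. The moments then decay at most like a power of $\ln k_j$, and no positive scaling exponent survives.

In conclusion, one-way linear transfer with random signs and non-constant strengths is anomalous at every order other than the second, for every law in the class considered. Above the second order the moments are pure power laws with strictly concave exponents. In the original model these exponents depend on the parameters and grow only logarithmically, so they are not those of She and Leveque. Two questions are not settled here. For $0<q<2$ we have not proved strict concavity or excluded logarithmic prefactors, and we have closed forms only for $q=2$ and $q=4$.
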